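# Order-Invariant Cardinality Estimators Are Private at the Square-Root Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, how many distinct items an unmodified cardinality sketch needs in order to be differentially private. Let $k$ bound the number of items whose removal can change the sketch. Dickens, Thaler and Ting proved privacy for hash-based, order-invariant sketches at cardinality $\Omega(k/\epsilon)$, given either downsampling or a sketch-specific bound on $\delta$. We show that, with no further hypothesis, the threshold for $(\epsilon,\delta)$-differential privacy in this class is

$$\Theta\Big(k+\frac{\sqrt{k\Lambda}+\Lambda}{\epsilon+\delta}\Big),\qquad \Lambda=\ln(e+\epsilon/\delta),$$

for all $k$, $\epsilon$ and $\delta$. For a subclass containing the standard sketches we find the worst-case privacy curve exactly: it is that of Bottom-$k$. We also show that this exact statement fails for the full class. For pure privacy, downsampling and fewer than one phantom item on average suffice, whatever the sketch size.

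## 1 Introduction

Sketches such as HyperLogLog (HLL), Flajolet–Martin (FM85) and Bottom-$k$ count distinct items while discarding almost all of the stream. If the hash function is secret, this loss of information can protect individuals. The practical question is how large the stream must be before a sketch can be released as it is.

Dickens, Thaler and Ting [6] gave an answer for all hash-based, order-invariant sketches. Their main theorem (Theorem 2.4 of [6]) gives $\epsilon$-differential privacy (DP) under two conditions:

- In every state, a new item changes the sketch with probability below $1-e^{-\epsilon}$.
- The cardinality exceeds $k_{max}/(1-e^{-\epsilon})$, where $k_{max}$ bounds the number of items whose removal changes the sketch.

Unmodified sketches violate the first condition. For these, [6] bounds the probability $\delta$ of a violation one sketch at a time, and keeps the second condition.

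We remove the first condition and replace the second by one of optimal order. Once the cardinality $n$ is well above $k_{max}$, the typical privacy loss of every sketch in the class is $O(\sqrt{k_{max}}/n)$, compared with the bound $O(k_{max}/n)$ behind [6]. For HLL with $4096$ buckets, $\epsilon=0.1$ and $\delta=10^{-9}$, the bound of [6] requires about $1.25$ million distinct items. Our bound requires about $11{,}400$ and uses nothing about HLL except $k_{max}$.

### 1.1 Related work

To our knowledge, [6] is the strongest earlier result for the whole class. Smith, Song and Thakurta [14] obtained a square-root dependence on $k$ for one particular sketch. It has $k$ independent registers that each hash every item, so composition theorems apply. A general sketch has no such decomposition. Other individual sketches and counters are analyzed in [1, 3, 10]. Public hash functions lead to a different problem, for which [5] gives impossibility results and [9] gives noise-adding constructions.

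Several of our tools have precedents:

- Lemma 2.1 is a form of the sampling lemma of Gärtner and Welzl [8].
- The martingale in Lemma 2.3 is inspired by the estimators of Cohen [4] and Ting [15]. They reweight the items that change a sketch, whereas we reweight those that do not.
- The Beta law in Theorem 2.7, and its identification through moments, parallel work of Campi and Garatti [2] on random convex programs.
- Theorem 2.8 is in the spirit of the degenerate LP-type problems of Matoušek and Škovroň [11].
- Theorem 2.9 applies a counting mechanism of Murakami, Sei and Eriguchi [12] to sketches.

### 1.2 Preliminaries

We use the model of [6], in which one sketch is released and the hash function is secret and perfectly random. Distinct items therefore have independent uniform hash values $X_1,X_2,\ldots\in[0,1]$. All maps are assumed measurable.

**Definition 1.1.** A *hash-based, order-invariant sketch*, or simply a *sketch*, assigns a state $S(H)$ to each finite set $H$ of hash values, in such a way that $S(H\cup\{x\})$ is determined by $S(H)$ and $x$.

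Let $k_{max}=\sup_H|\{x\in H:S(H\setminus\{x\})\ne S(H)\}|$. This is at most the size of the sketch in bits [6, Lemma A.1]. Let $\pi(s)$ be the probability that a new item changes the state $s$. Write $S_t=S(\{X_1,\dots,X_t\})$, let $P_t$ be its law, and put $\pi_t=\pi(S_t)$. A value that does not change $S(H)$ does not change the sketch of any superset of $H$, so $\pi_t$ is nonincreasing.

**Definition 1.2.** A sketch is *$(\epsilon,\delta)$-DP at $n$* if $\delta_n(\epsilon)\le\delta$, where

$$\delta_n(\epsilon)=\sup_E\max\{P_n(E)-e^\epsilon P_{n-1}(E),\;P_{n-1}(E)-e^\epsilon P_n(E)\}.$$

Let $n^*(k,\epsilon,\delta)$ be the least $n$ at which every sketch with $k_{max}\le k$ is $(\epsilon,\delta)$-DP.

Inserting a new item is post-processing, so $\delta_n(\epsilon)$ is nonincreasing in $n$. Privacy at $n$ therefore covers every pair of neighboring streams in which one has cardinality at least $n$. Throughout,

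$$\eta=1-e^{-\epsilon},\qquad \Lambda=\ln\Big(e+\frac\epsilon\delta\Big),\qquad \lambda=\ln\Big(e+\frac{e^\epsilon-1}{\delta}\Big).$$

## 2 The Privacy Threshold of Order-Invariant Estimators

**Overview of privacy results.** Theorem 2.4 gives an explicit cardinality at which any sketch is private, and Theorem 2.5 determines $n^*$ over the whole parameter range. Section 2.1 treats exact privacy curves and Section 2.2 treats pure privacy. Proofs are in Appendix A.

**Overview of the analysis.** Call an item *absorbed* if it leaves the sketch unchanged when it arrives. Deleting an absorbed item turns a stream of $n$ items into a stream of $n-1$ items with the same sketch. Each position in the stream thus gives a way to compare $P_n$ with $P_{n-1}$. Averaging over positions produces a martingale, and cancellation in this martingale gives the square root.

We first show that items are likely to be absorbed. Call a sketch *$\kappa$-regular* if

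$$\Pr\big(t\pi_t>(\sqrt\kappa+\sqrt x)^2\big)\le e^{-x}\qquad\text{for all }t\ge1,\ x\ge0.$$

**Lemma 2.1.** Suppose $k_{max}\le k$. For all $t>k$ and $f\ge0$,

$$\mathbb E f(S_t)\le\frac{t}{t-k}\,\mathbb E\big[(1-\pi_{t-1})f(S_{t-1})\big].\tag{1}$$

Consequently, the sketch is $k$-regular.

Next we make the comparison at one position. Let $\xi_t$ be the indicator of $S_{t+1}=S_t$.

**Lemma 2.2.** For $0\le t<n$, bounded $f$, and bounded $g=g(X_1,\dots,X_t)$,

$$\mathbb E[g\,\xi_t f(S_n)]=\mathbb E[g\,(1-\pi_t)f(S_{n-1})].$$

Averaging gives a privacy criterion. In it, $u_t$ should be read as a likely lower bound on the odds that item $t+1$ is absorbed.

**Lemma 2.3.** Let $\epsilon>0$ and $0<\delta<1$. Let $u_0,\dots,u_{n-1}\ge0$ have sum $W>0$ and maximum $u^*$. Define

$$G_t=\{u_t\pi_t\le1-\pi_t\},\qquad \beta=\frac1W\sum_t u_t\,\mathbb E[\pi_t\mathbf 1_{G_t^c}].$$

If $W\eta^2\ge2\lambda(1+u^*\eta/3)$ and $e^\epsilon\beta\le\delta/2$, then the sketch is $(\epsilon,\delta)$-DP at $n$.

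Linearly increasing weights give the main guarantee.

**Theorem 2.4.** Let $\epsilon>0$, $0<\delta<1$, $k\ge1$, and $K=\lceil(\sqrt k+\sqrt{\lambda+\ln k+3})^2\rceil$. Every $k$-regular sketch, and so every sketch with $k_{max}\le k$, is $(\epsilon,\delta)$-DP at all

$$n\ge K+1+\frac{2\sqrt{K\lambda}+4\lambda/3}{1-e^{-\epsilon}}.$$

**Theorem 2.5.** Uniformly over all integers $k\ge1$, all $\epsilon\ge0$ and all $0<\delta<1$,

$$n^*(k,\epsilon,\delta)=\Theta\Big(k+\frac{\sqrt{k\Lambda}+\Lambda}{\epsilon+\delta}\Big).$$

If $\Lambda\to\infty$, $k/\Lambda\to\infty$ and $\epsilon^2k/\Lambda\to0$, then

$$\sqrt2-o(1)\le\frac{\epsilon\,n^*}{\sqrt{k\Lambda}}\le2+o(1).$$

### 2.1 Identifying the Least Private Sketch

The lower bound in Theorem 2.5 comes from Bottom-$k$, which stores the $k$ smallest hash values. It is natural to ask whether Bottom-$k$ is exactly the worst case. This holds in the following class, which contains all five examples in [6].

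**Definition 2.6.** A sketch is *$k$-scannable* if $[0,1]$ can be split into finitely many intervals, called cells, so that the state is computed by a decision tree with queries "does this cell contain a hash value?" and at most $k$ yes-answers on every path.

Let $F_t(v)=\Pr(\mathrm{Bin}(t,v)<k)$, and for $n>k$ put

$$\delta^{\rm bot}_{n,k}(\epsilon)=\max_{0\le v\le1}\max\big\{F_{n-1}(v)-e^\epsilon F_n(v),\;1-F_n(v)-e^\epsilon(1-F_{n-1}(v))\big\}.$$

**Theorem 2.7.** For every $k$-scannable sketch there is a randomized map, independent of $n$, that turns the $k$th smallest of $n$ hash values into a sample from $P_n$ for all $n\ge k$. Hence

$$\delta_n(\epsilon)\le\delta^{\rm bot}_{n,k}(\epsilon)\qquad\text{for all }n>k,\ \epsilon\ge0.$$

Bottom-$k$ attains this bound in the limit of infinite hash precision.

Scannability cannot be replaced by $k_{max}\le k$, even asymptotically.

**Theorem 2.8.**

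(a) For every $k\ge2$, there is a sketch with $k_{max}\le k$ such that $\delta_{k+1}(\epsilon)\ge3/8>\delta^{\rm bot}_{k+1,k}(\epsilon)$ for all $\epsilon\ge0$.

(b) For every large even $k$ and every $n$ sufficiently large in terms of $k$, there is a sketch with $k_{max}\le k$ and $\delta_n(0)>1.001\,\delta^{\rm bot}_{n,k}(0)$.

### 2.2 Constructing Sketches with Pure Differential Privacy

To obtain $\delta=0$ on all streams, [6] downsamples at rate $\eta$ and adds about $k_{max}/\eta$ phantom items, of which about $k_{max}$ survive the downsampling. Randomizing the number of phantoms as in [12] removes the dependence on $k_{max}$.

**Algorithm 1.**

1. Draw a secret $Y$ with $\Pr(Y=j)=(1-r)r^j$ for $j\ge0$, where $r=1/(1+e^\epsilon)$. Insert $Y$ phantom items into an empty sketch.
2. Insert each stream item whose value under a second, independent hash is below $\eta$.
3. Return the sketch and $\hat N=(\hat N_{base}-e^{-\epsilon})/\eta$, where $\hat N_{base}$ is the sketch's own estimate.

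**Theorem 2.9.** For every sketch and every $\epsilon>0$, Algorithm 1 is $\epsilon$-DP on all streams. It inserts $e^{-\epsilon}<1$ phantom items in expectation.

## 3 The Utility of Private Sketches

Theorems 2.4 and 2.7 leave the sketch unchanged, so they cost no accuracy. Algorithm 1 adds variance, and we show that the added terms are essentially necessary. Proofs are in Appendix B.

**Theorem 3.1.** Suppose that on $z$ distinct items $\hat N_{base}$ is unbiased and has variance at most $z^2/c$. Then Algorithm 1 is unbiased, and

$$\mathrm{Var}_n(\hat N)\le\frac1c\Big(n+\frac1{e^\epsilon-1}\Big)^2+\Big(1+\frac1c\Big)\frac{n+(1+e^{-\epsilon})/\eta}{e^\epsilon-1}.$$

For $\epsilon\le1\le c$, the variance at $n=0$ is $O(1/\epsilon^2)$. Downsampling the phantoms of [6] contributes $\Theta(k_{max}/\epsilon^2)$.

**Theorem 3.2.** Consider a sketch with countably many states, started from a random state that is independent of the data's hash values. Suppose it is $\epsilon$-DP on all streams. Then every estimator that is unbiased at $n-1$ and $n$ satisfies

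$$\mathrm{Var}_n(\hat N)\ge\frac{\max\{n,1/\eta\}}{e^\epsilon-1}.$$

As $c\to\infty$, the two bounds are within a factor of $3$, and their coefficients of $n$ agree.

## 4 Examples

Table 1 compares the guarantees for unmodified sketches. Proofs are in Appendix C.

| Sketch | Scannable with | Cardinality needed in [6], at least | Sufficient here |
|---|---|---|---|
| FM85, $k$ bitmaps of length $\ell$ | $k\ell$ | $\frac k\epsilon(\ell+\ln\frac k\delta)$ | $T$ |
| LPCA, $k$ bits | $k$ | $k/\epsilon$ | $T$ |
| Bottom-$k$ | $k$ | $k/\epsilon$ | $k+T$ |
| Adaptive Sampling, capacity $k$ | $k+1$ | $k/\epsilon$ | $k+T$ |
| HLL, $k$ buckets | $k$ | $\frac k\epsilon\ln\frac k\delta$ | $T$ |

*Table 1. Cardinalities up to constant factors for $0<\delta\le\epsilon\le1$, with $T=(\sqrt{k\Lambda}+\Lambda)/\epsilon$.*

**FM85 and LPCA.** These sketches record which cells were hit, so the decision tree queries every cell. Linear probabilistic counting (LPCA) has $k$ equal cells. Each FM85 bitmap has cells of lengths $2^{-j}/k$ for $j=1,2,\dots$, with the last length possibly repeated.

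**Bottom-$k$ and Adaptive Sampling.** The cells are the finite-precision hash values. The tree queries them in increasing order until it has $k$ yes-answers, or $k+1$ for Adaptive Sampling.

**HLL.** The cells are those of FM85, and each bucket records the highest level hit. The tree queries each bucket from the top until the first yes-answer.

**Linearizable sketches.** Pettie and Wang [13] describe a state by marking cells as occupied or free. A sketch is linearizable if the cells can be ordered so that each mark depends only on the earlier marks and on whether that cell was hit.

**Theorem 4.1.** Every linearizable sketch with finitely many cells is $k_{max}$-scannable.

Bottom-$k$ reveals the cardinality exactly when $n<k$, which explains the additive $k$ in Theorem 2.5. Sketches that use buckets avoid this term because collisions begin earlier.

**Theorem 4.2.** For $0<\delta\le\epsilon\le1$, HLL, LPCA and FM85 with parameter $k$ are $(\epsilon,\delta)$-DP at all $n\ge C(\sqrt{k\Lambda}+\Lambda)/\epsilon$. The constant $C$ is absolute and does not depend on $\ell$.

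## 5 Conclusion

We have found the order of the privacy threshold for order-invariant sketches in every parameter regime, and the exact worst-case privacy curve for scannable sketches. We have not determined the leading constant for the full class. Theorem 2.5 locates it within a factor of $\sqrt2$ in the regime stated there, and Theorem 2.8 shows that Bottom-$k$ does not always give the worst case.

## References

[1] D. Bojko, K. Grining, M. Klonowski. Probabilistic counters for privacy preserving data aggregation. *DMTCS* 28(2), 2026.

[2] M. Campi, S. Garatti. The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.* 19, 2008.

[3] S. G. Choi, D. Dachman-Soled, M. Kulkarni, A. Yerukhimovich. Differentially-private multi-party sketching for large-scale statistics. *PoPETs*, 2020.

[4] E. Cohen. All-distances sketches, revisited: HIP estimators for massive graphs analysis. *PODS*, 2014.

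[5] D. Desfontaines, A. Lochbihler, D. Basin. Cardinality estimators do not preserve privacy. *PoPETs*, 2019.

[6] C. Dickens, J. Thaler, D. Ting. Order-invariant cardinality estimators are differentially private. *NeurIPS*, 2022. arXiv:2203.15400.

[7] D. Dubhashi, D. Ranjan. Balls and bins: a study in negative dependence. *Random Struct. Algorithms* 13, 1998.

[8] B. Gärtner, E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.* 25, 2001.

[9] J. Hehir, D. Ting, G. Cormode. Sketch-Flip-Merge: mergeable sketches for private distinct counting. *ICML*, 2023.

[10] C. Hu et al. How to make private distributed cardinality estimation practical, and get differential privacy for free. *USENIX Security*, 2021.

[11] J. Matoušek, P. Škovroň. Removing degeneracy may require a large dimension increase. *Theory of Computing* 3, 2007.

[12] T. Murakami, Y. Sei, R. Eriguchi. Augmented shuffle protocols for accurate and robust frequency estimation under differential privacy. arXiv:2504.07362, 2025.

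[13] S. Pettie, D. Wang. Information theoretic limits of cardinality estimation: Fisher meets Shannon. *STOC*, 2021.

[14] A. Smith, S. Song, A. Thakurta. The Flajolet-Martin sketch itself preserves differential privacy: private counting with minimal space. *NeurIPS*, 2020.

[15] D. Ting. Streamed approximate counting of distinct elements: beating optimal batch methods. *KDD*, 2014.

## A Proofs for Section 2

### A.1 Technical Results

**Proof of Lemma 2.1.** Let $R$ count the indices $i\le t$ whose individual removal leaves $S_t$ unchanged. Then $R\ge t-k$. By exchangeability,

$$(t-k)\,\mathbb Ef(S_t)\le\mathbb E[Rf(S_t)]=t\,\mathbb E[\xi_{t-1}f(S_{t-1})]=t\,\mathbb E[(1-\pi_{t-1})f(S_{t-1})].$$

This proves (1). For $0<v<1$ and $j>k$, taking $f=\mathbf 1\{\pi\ge v\}$ gives

$$\Pr(\pi_j\ge v)\le\frac{1-v}{1-k/j}\Pr(\pi_{j-1}\ge v).\tag{2}$$

Now let $v=(\sqrt k+\sqrt x)^2/t$. We may assume $v<1$. For $j>k/v$, the logarithm of the factor in (2) is at most $(k/j-v)/(1-k/j)\le k/j-v$. The function $y\mapsto k/y-v$ is decreasing and nonpositive on $[k/v,t]$. Iterating (2) over the integers $j\in(k/v,t]$ therefore gives

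$$\ln\Pr(\pi_t\ge v)\le\int_{k/v}^t\Big(\frac ky-v\Big)dy=k\ln\frac{tv}k-tv+k\le-(\sqrt{tv}-\sqrt k)^2=-x.$$

The last inequality uses $\ln y\le2(\sqrt y-1)$. ∎

**Proof of Lemma 2.2.** Let $S'$ be the sketch of $X_1,\dots,X_n$ with $X_{t+1}$ omitted. If $\xi_t=1$, then $S_n=S'$. Given $X_1,\dots,X_t$, the variables $\xi_t$ and $S'$ are independent, $\xi_t$ has mean $1-\pi_t$, and $S'$ has the same law as $S_{n-1}$. Multiply by $g$ and take expectations. ∎

**Proof of Lemma 2.3.** We first record a consequence of Bernstein's bound. Let $M$ be a sum of martingale differences, each at most $b$, whose conditional variances have deterministic bounds summing to $v$. Then

$$\mathbb Ee^{\theta M}\le\exp\frac{\theta^2v}{2(1-\theta b/3)}\qquad(0<\theta<3/b).$$

For $a>0$, take $\theta=a/(v+ab/3)$ and use $y_+\le e^{\theta y}/(e\theta)$. This gives $\mathbb E(M-a)_+\le e^{-\theta a/2}/(e\theta)$. Since $\lambda\ge1$,

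$$a^2\ge2\lambda(v+ab/3)\quad\Longrightarrow\quad\mathbb E(M-a)_+\le\frac{ae^{-\lambda}}{2e}.\tag{3}$$

Now define

$$M=\sum_{t:\,u_t>0}\frac{u_t}W\,\mathbf 1_{G_t}\Big(\frac{\xi_t}{1-\pi_t}-1\Big),$$

where a term is zero off $G_t$. On $G_t$ we have $\pi_t/(1-\pi_t)\le1/u_t$. The terms are therefore martingale differences with values in $[-u^*/W,\,1/W]$. Term $t$ has conditional variance at most $(u_t/W)^2/u_t$, and these bounds sum to $1/W$.

Fix an event $E$ and put $D=\mathbf 1_E(S_{n-1})-\mathbf 1_E(S_n)$. Lemma 2.2 with $g=\mathbf 1_{G_t}/(1-\pi_t)$ gives

$$\mathbb E[M\mathbf 1_E(S_n)]=\sum_t\frac{u_t}W\,\mathbb E[\mathbf 1_{G_t}D].$$

Also $\mathbb E[\,|D|\mid X_1,\dots,X_{n-1}]\le\pi_{n-1}\le\pi_t$, so $\mathbb E[\mathbf 1_{G_t^c}|D|]\le\mathbb E[\mathbf 1_{G_t^c}\pi_t]$. The weights $u_t/W$ sum to one, and hence

$$\big|P_{n-1}(E)-P_n(E)-\mathbb E[M\mathbf 1_E(S_n)]\big|\le\beta.$$

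It follows that

$$P_{n-1}(E)-e^\epsilon P_n(E)\le\mathbb E\big(M-(e^\epsilon-1)\big)_++\beta,$$

$$P_n(E)-e^\epsilon P_{n-1}(E)\le e^\epsilon\,\mathbb E(-M-\eta)_++e^\epsilon\beta.$$

For the second line, apply (3) to $-M$ with $a=\eta$, $v=1/W$ and $b=u^*/W$. Its premise is the hypothesis on $W$. For the first line, apply (3) to $M$ with $a=e^\epsilon-1=e^\epsilon\eta$ and $v=b=1/W$. Its premise holds because $a^2\ge2\lambda e^{2\epsilon}/W$ and $e^{2\epsilon}\ge1+a/3$.

Both lines are thus at most $(e^\epsilon-1)e^{-\lambda}/(2e)+\delta/2\le\delta$. ∎

**Proof of Theorem 2.4.** Put $m=n-K-1$ and $u_t=(t-K)_+/K$. Then $W=m(m+1)/(2K)$ and $u^*=m/K$. For $t>K$ we have $G_t=\{t\pi_t\le K\}$.

The hypothesis $m\eta\ge2\sqrt{K\lambda}+4\lambda/3$ implies $(m\eta)^2\ge4K\lambda+\frac43\lambda m\eta$. Dividing by $2K$ gives the first condition of Lemma 2.3.

For the second condition, let $x=\lambda+\ln k+2$ and let $Z$ be a standard exponential variable. By regularity, $t\pi_t$ is stochastically dominated by $(\sqrt k+\sqrt Z)^2$, which exceeds $K$ only if $Z>x$. Memorylessness and concavity give

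$$\mathbb E\big[t\pi_t\mathbf 1\{t\pi_t>K\}\big]\le e^{-x}\,\mathbb E(\sqrt k+\sqrt{x+Z})^2\le e^{-x}(\sqrt k+\sqrt{x+1})^2\le Ke^{-x}.$$

There are $m$ nonzero weights, each with $u_t/t\le1/K$. Hence $\beta\le me^{-x}/W\le2Ke^{-x}/m$.

Since $x+1\le4k\lambda$, we have $K\le9k\lambda+1\le10k\lambda$. Using $m\ge2\sqrt{K\lambda}/\eta$,

$$e^\epsilon\beta\le(e^\epsilon-1)\sqrt{K/\lambda}\;e^{-x}\le\delta\,\frac{\sqrt{10k}}{e^2k}\le\frac\delta2.\qquad∎$$

### A.2 The Optimal Threshold

**Proof of Theorem 2.5.** *Upper bound.* There are three cases.

If $\delta/4\le\epsilon\le1$, then $\lambda\le\Lambda+\ln2$, $K=O(k+\Lambda)$ and $\eta\ge\epsilon/2\ge(\epsilon+\delta)/10$. Theorem 2.4 gives the bound.

If $\epsilon<\delta/4$, apply the first case with parameters $(\delta/4,\delta/2)$. At some $n=O(k+\sqrt k/\delta)$ it gives $\delta_n(\epsilon)\le\delta_n(0)\le\delta/2+e^{\delta/4}-1\le\delta$.

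If $\epsilon>1$, take $n>2k$. Then (1) gives $P_n(E)\le2P_{n-1}(E)\le e^\epsilon P_{n-1}(E)$. In the other direction, $P_n(E)\ge\mathbb E[(1-\pi_{n-1})\mathbf 1_E(S_{n-1})]$. Together with (2), this gives

$$P_{n-1}(E)-e^\epsilon P_n(E)\le\Pr(\pi_{n-1}\ge\eta)\le(2e^{-\epsilon})^{n-1-2k}\le e^{-0.3\epsilon(n-1-2k)}.$$

So $n=O(k+\ln(1/\delta)/\epsilon)$ suffices, and $\ln(1/\delta)\le\Lambda$.

*Lower bound.* Let $n=n^*(k,\epsilon,\delta)$ and consider Bottom-$k$ with real hash values. It reveals every cardinality below $k$, so $n>k$. Put $m=n-k$.

On $t\ge k$ items, the $k$th smallest value $V$ has density $k\binom tk v^{k-1}(1-v)^{t-k}$. The likelihood ratio of $n-1$ items to $n$ items is therefore $L=m/(n(1-V))$. Under $P_n$ we can write

$$L=\frac mn\Big(1+\frac{\Gamma_k}{\Gamma'_{m+1}}\Big),$$

where $\Gamma_k$ and $\Gamma'_{m+1}$ are independent Gamma variables of the indicated shapes. Since $\mathbb E[m/\Gamma'_{m+1}]=1$, Jensen's inequality gives

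$$n\delta\ge n\,\mathbb E(L-e^\epsilon)_+\ge\mathbb E(\Gamma_k-k-a)_+,\qquad a=n(e^\epsilon-1).$$

We bound the right side in two ways. By Jensen's inequality again, it is at least $\mathbb E(\Gamma_1-1-a)_+=e^{-1-a}$. Also, for $y\ge0$ the density of $\Gamma_k$ at $k+y$ is

$$\frac{k^ke^{-k}}{k!}\Big(1+\frac yk\Big)^{k-1}e^{-y}\ge\frac{e^{-y^2/(2k)}}{e\sqrt k\,(1+y/k)}.$$

Integrate this against $y-a$ over $[a,a+\sqrt k]$, and put $z=a/\sqrt k$. The two bounds read

$$n\delta\ge e^{-1-a},\qquad n\delta\ge\frac{\sqrt k\,e^{-(z+1)^2/2}}{2e(z+2)}.\tag{4}$$

Suppose $\epsilon\le1$. Put $y_1=n(\epsilon+\delta)$ and $y_2=y_1/\sqrt k$, so that $a\le2y_1$ and $z\le2y_2$. Then (4) implies

$$1+\frac\epsilon\delta\le y_1e^{1+2y_1},\qquad1+\frac\epsilon\delta\le4e\,y_2(y_2+1)\,e^{(2y_2+1)^2/2}.$$

The right sides vanish at zero, so $y_1$ and $y_2$ are $\Omega(1)$. Taking logarithms then gives $y_1=\Omega(\Lambda)$ and $y_2=\Omega(\sqrt\Lambda)$. With $n>k$, this is the claimed bound.

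Suppose $\epsilon>1$. Use Bottom-$1$ and the event that the minimum is at least $1-e^{-\epsilon}/2$. On $t$ items this has probability $(e^{-\epsilon}/2)^t$, so $\delta\ge\frac12(e^{-\epsilon}/2)^{n-1}\ge e^{-2\epsilon n}$. Thus $n\ge\max\{k,\ln(1/\delta)/(2\epsilon)\}$. This suffices because $\Lambda\le\ln(1/\delta)+2\epsilon$ and $\sqrt{k\Lambda}/\epsilon\le k+\Lambda/\epsilon$.

*Constants.* In the stated regime, $\epsilon\to0$, $\lambda\sim\Lambda$ and $K\sim k$. The bound in Theorem 2.4 is then $(2+o(1))\sqrt{k\Lambda}/\epsilon$. The second inequality in (4) can be written as

$$(e^\epsilon-1)/\delta\le2e\,z(z+2)\,e^{(z+1)^2/2}.$$

This forces $z\ge(1-o(1))\sqrt{2\Lambda}$, and $z\sim n\epsilon/\sqrt k$. ∎

### A.3 The Least Private Sketch: Section 2.1

**Proof of Theorem 2.7.** We may assume the tree never repeats a query. It then halts no later than its $k$th yes-answer. Answer each query by sweeping the cell from left to right, stopping at the first hash value or at the end of the cell. If the tree halts with fewer than $k$ values found, sweep the unswept part of $[0,1]$ from left to right until $k$ have been found. This succeeds almost surely for $n\ge k$.

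Let $\mathbf x=(x_1,\dots,x_k)$ list the values in the order found. It determines the whole sweep, and hence both the state and the total swept length $V(\mathbf x)$. Let $\mathcal X\subseteq[0,1]^k$ consist of the tuples that the procedure returns when run on just their own $k$ entries.

On $n$ values, the procedure returns $\mathbf x$ exactly when $\mathbf x\in\mathcal X$, its entries are among the values, and the other $n-k$ values avoid the swept set. So $\mathbf x$ has density

$$\frac{n!}{(n-k)!}\,(1-V(\mathbf x))^{n-k}\quad\text{on }\mathcal X.\tag{5}$$

Let $\nu$ be the image under $V$ of Lebesgue measure on $\mathcal X$. Since (5) integrates to one for every $n\ge k$,

$$\int(1-v)^j\,d\nu(v)=\frac{j!}{(j+k)!}\qquad\text{for all }j\ge0.$$

A finite measure on $[0,1]$ is determined by its moments, so $d\nu=v^{k-1}dv/(k-1)!$. Hence $V\sim\mathrm{Beta}(k,n-k+1)$, which is the law of the $k$th smallest hash value.

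By (5), the conditional law of $\mathbf x$ given $V$ does not depend on $n$. The required map samples $\mathbf x$ from this law and outputs the state.

By post-processing, $\delta_n(\epsilon)$ is at most the corresponding quantity for $V$. The likelihood ratio $n(1-v)/(n-k)$ is monotone in $v$, so the optimal events are $\{V>v\}$ and $\{V\le v\}$. On $t$ items $\Pr(V>v)=F_t(v)$, which gives $\delta^{\rm bot}_{n,k}$. The largest value stored by Bottom-$k$ converges to the $k$th smallest hash value as the precision grows, so the same events show that the bound is attained in the limit. ∎

**Proof of Theorem 2.8.** (a) Color the two halves of the hash range red and blue. Call a set of $k$ values *closing* if its number of red values is even or equals $k$. Every set of $k+1$ values contains a closing set. This is clear if it has one color, and otherwise a single deletion can produce either parity.

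The *parity sketch* stores $H$ itself if $H$ contains no closing set, and otherwise enters an absorbing state $\top$. This satisfies Definition 1.1. A stored set has at most $k$ values. In state $\top$, removing a value outside a fixed closing set changes nothing. Hence $k_{max}\le k$.

We have $P_{k+1}(\top)=1$. On the other hand, $1-P_k(\top)$ equals $1/2$ for even $k$ and $1/2-2^{-k}$ for odd $k$. So $\delta_{k+1}(\epsilon)\ge3/8$ for every $\epsilon$.

For Bottom-$k$ with $n=k+1$, we have $F_{n-1}(v)-F_n(v)=kv^k(1-v)$. Therefore

$$\delta^{\rm bot}_{n,k}(\epsilon)\le\delta^{\rm bot}_{n,k}(0)=(1-1/n)^n<1/e<3/8.$$

(b) Split $[0,1]$ into $k/2$ equal buckets. In each bucket, run the parity sketch with parameter $2$ on the initial segment of length $1/n$. While it stores $j\le2$ values, also store the $2-j$ smallest values in the rest of the bucket. In state $\top$, store nothing else. Since $j$ never decreases, this is a valid sketch. At most two values per bucket can change it by removal, so $k_{max}\le k$.

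Rescale lengths by $n$, and first replace the hash values in each bucket by an independent Poisson process of rate $\theta$ on $(0,\infty)$. Let $f$ be the derivative at $\theta=1$ of the log-likelihood of one bucket's state.

- A state other than $\top$ has likelihood proportional to $\theta^2e^{-\theta(1+U)}$. Here $U$ is the distance from the end of the initial segment to the last value stored beyond it, with $U=0$ if $j=2$. So $f=1-U$. At $\theta=1$, the cases $j=0,1,2$ have probabilities $1/e$, $1/e$, $1/(4e)$, and $U$ is Gamma with shape $2-j$. The conditional means of $f^2$ are $3$, $1$, $1$.
- The state $\top$ has probability $q(\theta)=1-(1+\theta/2)^2e^{-\theta}$. Here $f=q'(1)/q(1)$, and we set $U=0$.

Thus $\mathbb Ef=0$ and

$$I:=\mathbb Ef^2=\frac{17}{4e}+\frac{(3/(4e))^2}{1-9/(4e)}>2.005.$$

Index the buckets by $i$, fix $\tau>0$, and let $E$ be the event that $\sum_if_i>0$ and all $U_i\le\tau$. This event depends only on the values in windows of total rescaled length $a=k(1+\tau)/2$. Let $c_l$ be its probability given that the windows contain $l$ values. For large $n$, the number $c_l$ is the same in the original and Poisson models. Therefore

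$$n\big(P_n(E)-P_{n-1}(E)\big)=a\sum_l\Pr\big(\mathrm{Bin}(n-1,a/n)=l\big)(c_{l+1}-c_l).$$

The binomial law converges to $\mathrm{Poisson}(a)$ in total variation. So the right side tends to $\frac{d}{d\theta}\Pr_\theta(E)\big|_{\theta=1}=\mathbb E[\mathbf 1_E\sum_if_i]$. Letting $\tau\to\infty$ gives

$$\liminf_n n\,\delta_n(0)\ge\mathbb E\Big(\sum_if_i\Big)_+.$$

For Bottom-$k$, with $V\sim\mathrm{Beta}(k,n-k)$,

$$n\,\delta^{\rm bot}_{n,k}(0)=\frac n{n-k}\,\mathbb E(nV-k)_+\longrightarrow\mathbb E(\Gamma_k-k)_+.$$

As $k\to\infty$, the central limit theorem and uniform integrability show that these two expectations are asymptotic to $\sqrt{kI/(4\pi)}$ and $\sqrt{k/(2\pi)}$. Their ratio tends to $\sqrt{I/2}>1.001$. ∎

### A.4 Pure Privacy: Section 2.2

**Proof of Theorem 2.9.** The output is a post-processing of the number of distinct inserted items, $Z=\mathrm{Bin}(n,\eta)+Y$. Let $q_n$ be its mass function. The inequality $q_n(j-1)\le q_n(j)/r$ holds for $n=0$ and is preserved by convolution. Since $q_n(j)=(1-\eta)q_{n-1}(j)+\eta q_{n-1}(j-1)$,

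$$e^{-\epsilon}=1-\eta\le\frac{q_n(j)}{q_{n-1}(j)}\le1-\eta+\frac\eta r=e^\epsilon.$$

Finally, $\mathbb EY=r/(1-r)=e^{-\epsilon}$. ∎

## B Utility Proofs: Section 3

**Proof of Theorem 3.1.** With $Z$ as above, $\mathbb EZ=n\eta+e^{-\epsilon}$ and $\mathrm{Var}\,Z=n\eta(1-\eta)+e^{-\epsilon}(1+e^{-\epsilon})$. Unbiasedness follows from $\mathbb E[\hat N_{base}\mid Z]=Z$. By the law of total variance,

$$\eta^2\,\mathrm{Var}\,\hat N\le\frac{\mathbb EZ^2}c+\mathrm{Var}\,Z=\frac{(\mathbb EZ)^2}c+\Big(1+\frac1c\Big)\mathrm{Var}\,Z.$$

Substituting, and using $e^{-\epsilon}/\eta=1/(e^\epsilon-1)$, gives the bound. ∎

**Proof of Theorem 3.2.** Let $L=P_{n-1}/P_n$. By Cauchy–Schwarz,

$$1=(\mathbb E_n\hat N-\mathbb E_{n-1}\hat N)^2\le\mathrm{Var}_n(\hat N)\,\mathrm{Var}_n(L).$$

Since $L\in[e^{-\epsilon},e^\epsilon]$ has mean one, $\mathrm{Var}_n(L)\le\eta(e^\epsilon-1)$. This gives one of the two bounds.

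For the other, we first show that every reachable state has $\pi(s)\le\eta$, as in [6, Corollary 2.3]. If the final state is $s$, then reinserting any data item leaves $s$ unchanged. So $P_{t'}(s)\le(1-\pi(s))^{t'}$. Privacy gives $P_{t'}(s)\ge e^{-\epsilon(t'-t)}P_t(s)$ for $t'\ge t$. If $P_t(s)>0$, letting $t'\to\infty$ yields $\pi(s)\le\eta$.

The transition kernel on reachable states is therefore $(1-\eta)\mathrm{Id}+\eta Q$ for some Markov kernel $Q$. So the sketch is a post-processing of $B\sim\mathrm{Bin}(n,\eta)$. The likelihood ratio for $B$ is $(n-B)/(n(1-\eta))$, which has variance $(e^\epsilon-1)/n$. Since $L$ is a conditional expectation of this ratio, $\mathrm{Var}_n(L)\le(e^\epsilon-1)/n$. ∎

## C Concrete Examples: Section 4

**Proof of Theorem 4.1.** Visit the cells in order, and query a cell only if the earlier marks leave its mark undetermined. Fix a path in this tree and choose one value in each of its yes-cells. This set of values follows the same path. Removing one of them preserves all earlier marks and flips the mark of its own cell, so it changes the state. The path therefore has at most $k_{max}$ yes-answers. ∎

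**Proof of Theorem 4.2.** *All three sketches are $3k$-regular.* For HLL and LPCA this follows from Lemma 2.1. For FM85, let $x_c$ be $t$ times the length of cell $c$, so that $t\pi_t=\sum_cx_c\mathbf 1\{c\text{ is empty}\}$. Empty-cell indicators are negatively associated [7], so for $0\le\theta<1$,

$$\ln\mathbb Ee^{\theta t\pi_t}\le\sum_ce^{-x_c}(e^{\theta x_c}-1)=\int_{1-\theta}^1\sum_cax_ce^{-ax_c}\,\frac{da}a.$$

For $y>0$, the function $s\mapsto y2^{-s}e^{-y2^{-s}}$ is unimodal on $\mathbb R$, with integral $1/\ln2$ and maximum $1/e$. Allowing for one repeated length, each bitmap contributes at most $1/\ln2+2/e<3$ to the inner sum. Hence $\mathbb Ee^{\theta t\pi_t}\le(1-\theta)^{-\kappa}$ with $\kappa=3k$. For $y\ge\kappa$, Markov's inequality at $\theta=1-\kappa/y$ gives

$$\Pr(t\pi_t>y)\le e^{\kappa\ln(y/\kappa)-y+\kappa}\le e^{-(\sqrt y-\sqrt\kappa)^2}.$$

*Removing the additive $k$.* Let $n=\lceil20\sqrt{k\lambda}/\eta\rceil$. If $n>k/2$, then $k=O(\sqrt{k\Lambda}/\epsilon)$, and Theorem 2.4 with parameter $3k$ proves the claim. So assume $n\le k/2$. It suffices to prove privacy at this $n$.

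Each of the three sketches has $k$ disjoint regions of length $1/(2k)$ such that an item landing in a previously hit region is absorbed. For HLL and FM85 these are the first-level cells, and for LPCA we take half of each cell. Let $B_t$ count the regions hit by $t$ items, so that $1-\pi_t\ge B_t/(2k)$.

Each of the first $n$ items hits a new region with conditional probability at least $1/4$. The Chernoff bound therefore gives $\Pr(B_t<t/8)\le e^{-t/32}$ for $t\le n$.

Apply Lemma 2.3 with $u_t=n/(32k)$ for $n/2\le t<n$ and $u_t=0$ otherwise. Then $u^*\le1/64$ and $W\eta^2\ge n^2\eta^2/(128k)\ge3\lambda$, so the first condition holds.

The event $B_t\ge t/8$ implies $G_t$, so $\beta\le e^{-n/64}$. From $k\ge2n$ and $n^2\ge400k\lambda/\eta^2$ we obtain

$$\frac n{64}\ge\frac{12\lambda}{\eta^2}\ge\lambda+\ln\frac2\eta.$$

Hence $e^\epsilon\beta\le(e^\epsilon-1)e^{-\lambda}/2\le\delta/2$, which is the second condition. ∎
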